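# Single and paired transmission zeros in random waveguides from diffusion to localization

Claude

*Autonomous unpublished manuscript*

Transmission through a lossless reciprocal medium vanishes at isolated real frequencies and at conjugate pairs of complex frequencies. Symmetry does not determine how many zeros are of each kind or how far the pairs lie from the real axis. We answer both questions analytically for a random waveguide with $W$ modes coupled to $N$ channels at each end. The fraction of zeros that are real is found exactly at every length. It is an explicit product multiplied by a function of length that is independent of $W$, and it tends to $1/(2N+1)$ in wide localized samples. In long samples, the distribution of the imaginary coordinate is an explicit rational function.

Complete destructive interference is described by the zeros of the determinant of the transmission matrix (TM), $t$. Kang and Genack showed that, in a lossless reciprocal system, these zeros are either single and real or form conjugate pairs [1]. The two kinds interconvert at zero points, where they are highly sensitive to deformation. Their work left open the ratio of single to paired zeros and the distribution of the imaginary coordinate of the pairs.

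The density of zeros in random waveguides has since been obtained from simulations of the transmission time [2], and zeros have been connected with the scaling of conductance and with low-transmission eigenchannels [3,4]. Analytic distributions are available for poles [5]. In the Dorokhov–Mello–Pereyra–Kumar (DMPK) model [6], the reflection eigenvalues of a long absorbing waveguide are known [7] and its transmission has been analyzed for many modes [8]. An exact Lyapunov spectrum has also been obtained for a multichannel Schrödinger equation [9]. We are not aware of an analytic answer to either question of Ref. [1] for an extended disordered medium.

In this Letter, we give that answer for the DMPK model with time-reversal symmetry. We first count the single zeros at arbitrary length. We then find the distribution of the pairs in long samples. The two calculations are independent, and the two populations are shown to add up to the total.

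The waveguide has length $L$, mean free path $\ell$, and $W$ modes with a common group velocity $v_g$. Lengths are measured in units of the localization length $\xi=(W+1)\ell$, and the complex frequency $z=E+i\zeta$ in units of $v_g/\xi$. The transfer matrix obeys the Stratonovich equation

$$dT=(zJ\,dx+\circ\,dX)\,T,\qquad T(z,0)=I,\qquad J=\begin{bmatrix}0&-I\\ I&0\end{bmatrix}.\tag{1}$$

The backscattering $X(x)$ is a Brownian motion in the real symmetric $2W\times2W$ matrices that anticommute with $J$. For symmetric $A$ and $A'$,

$$\langle \mathrm{Tr}(A\,dX)\,\mathrm{Tr}(A'dX)\rangle=\mathrm{Tr}(AA'+AJA'J)\,dx.\tag{2}$$

At each end, the modes are mixed by an independent Haar-distributed element of $U(W)$, represented by an orthogonal matrix commuting with $J$. Then $N\ge1$ channels are joined to a lead, and the other $k=W-N\ge1$ are closed by mirrors.

Let $V$ and $U$ be the first $k$ columns of the left and right mixing matrices. We show in Supplemental Material section I that

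$$\det t\propto\frac{f(z)}{D(z)},\qquad f(z)=\det\left[U^TJ\,T(z,L)\,V\right],\tag{3}$$

where $D$ is the resonance determinant. As in Ref. [1], the transmission zeros are the zeros of the numerator. Their mean number per unit $E$ is $kL/\pi$. All fractions below are ratios of mean densities, with both members of a pair counted.

The fraction of zeros that are real is, for all $W$, $N$ and $L$ (sections II and III),

$$\phi(L)=\Phi_N(L)\prod_{j=1}^N\frac{2j}{2j+1}\,\frac{k+2j}{k+2j-1},\qquad 
\Phi_N(L)=\frac{\left\langle\left|\int_0^L M_xs_x\,dx\right|\right\rangle}{L\,\langle|s_0|\rangle}.\tag{4}$$

Here $M_x=e^{\sqrt2B_x-x}$, and $s_x$ is the stationary solution of the Itô equation

$$ds=-2Ns\,dx+\sqrt{2(1+s^2)}\,dB',\tag{5}$$

with $B$ and $B'$ independent standard Brownian motions. The crossover function does not contain $W$. It satisfies

$$1=\Phi_N(0^+)\ \ge\ \Phi_N(L)\ \ge\ \Phi_N(\infty)=\prod_{j=1}^N\frac{2j-1}{2j}.\tag{6}$$

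Localization therefore reduces the number of single zeros by a factor that depends only on the leads, and

$$\phi(\infty)=\frac1{2N+1}\prod_{j=1}^N\frac{k+2j}{k+2j-1}.\tag{7}$$

A wide localized waveguide has one single zero for every $N$ pairs. With single-channel leads, the real fraction in a wide waveguide goes from $2/3$ in the diffusive regime to $1/3$ in the localized regime.

We now turn to the pairs. Let $\theta_n$ be the reverse Bessel polynomials, given by $\theta_0=1$ and $\theta_{n+1}=(2n+1+a)\theta_n-a\theta_n'$. Define the polynomial

$$R(y)=\int_{0<a_1<\dots<a_k}\det\left[\theta_{N+l-1}(a_i+y)\right]_{i,l=1}^k\,e^{-\sum a_i}\,da.\tag{8}$$

As $L\to\infty$, the fraction of zeros lying farther than $\zeta>0$ from the real axis tends to (section IV)

$$\mathcal P(\zeta)=\frac1k\,\frac{d}{d\zeta}\left[\zeta\,\frac{R'(2\zeta)}{R(2\zeta)}\right].\tag{9}$$

We prove in section V that $\mathcal P(0^+)=1-\phi(\infty)$. Equations (7) and (9) thus account for all the zeros, and no finite fraction of pairs collapses onto the axis. For $W=2$ and $N=1$, half of the zeros are real and $\mathcal P=1/[2(1+\zeta)^2]$.

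For single-channel leads, $R(y)\propto L_k^{(1)}(-2y)+2L_{k-1}^{(2)}(-2y)$, in terms of Laguerre polynomials (section VI). Taking $k\to\infty$ at fixed $\tau=k\zeta$ gives

$$\mathcal P\to\frac{d}{d\tau}\left[\sqrt\tau\,\frac{I_3(4\sqrt\tau)}{I_2(4\sqrt\tau)}\right].\tag{10}$$

This equals $2/3-4\tau/9+\dots$ near the axis and falls as $1/(2\sqrt\tau)$ far from it. The density of imaginary coordinates therefore has a $\zeta^{-3/2}$ tail, beginning at the scale of the mode spacing in one localization length.

These results can be tested through the transmission time. Uniform loss $\gamma$ replaces $E$ by $E+i\gamma$, and the zeros contribute $\tau_z=d\arg f/dE$ [1,2]. Each zero adds $\pi\,\mathrm{sgn}(\zeta-\gamma)$ to the spectral integral of $\tau_z$. The average of $\tau_z$ is therefore $-kL\phi(L)$ as $\gamma\to0^+$. In long samples, its value per unit length is $-k[1-\mathcal P(\gamma)]$.

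In summary, we have obtained the ratio of single to paired zeros at every length and the distribution of the pairs in long waveguides. The results are exact for the isotropic model with channels closed by mirrors. We have not proved that they carry over to lattice samples, or to zeros produced by evanescent modes as in Fig. 1 of Ref. [1]. The distribution of the pairs at finite length also remains open.

# Supplemental Material

We write $\omega(a,b)=a^TJb$. A frame is isotropic if $\omega$ vanishes on its span. Volumes spanned by frames are written $|F|$, $|u\wedge v|$, and so on.

For a real frame $\Xi$ evolving under the noise alone, $\Omega=\Xi^TJ\Xi$ is constant. Equation (2) gives $\langle dX^2\rangle=(W+1)I\,dx$, so the Gram matrix $g=\Xi^T\Xi$ obeys

$$\langle d\,\mathrm{Tr}Ag\rangle=2(W+1)\mathrm{Tr}Ag\,dx,\qquad
\langle d\,\mathrm{Tr}Ag\;d\,\mathrm{Tr}A'g\rangle=4\,\mathrm{Tr}(AgA'g+A\Omega A'\Omega)\,dx.\tag{S1}$$

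## I. Determinant of the transmission matrix and density of zeros

Let $O_L$ and $O_R$ contain the outgoing modes of the leads. Fields that satisfy the mirror conditions and have no incoming wave are spanned by the isotropic frames $A_L=(V,O_L)$ and $A_R=(U,O_R)$.

A wave incident from the left with amplitudes $\alpha$ has $\psi(L)=A_R(c,t\alpha)^T$ for some $c$. Multiplying $\psi(0)=T^{-1}\psi(L)$ by $A_L^TJ$ removes all but the incident wave, so

$$\mathsf M\,(c,t\alpha)^T\propto(0,\alpha)^T,\qquad \mathsf M=A_L^TJT^{-1}A_R.$$

Thus $t$ is proportional to the open-channel block of $\mathsf M^{-1}$. Jacobi's identity for complementary minors and $JT^{-1}=T^TJ$ give Eq. (3), with $D=\det\mathsf M$.

The noise is invariant under $U(W)$, so $T(z+E,x)$ has the same law as $e^{EJx}T(z,x)$. The rotation is absorbed by $U$. The zeros are therefore statistically homogeneous in $E$, and the Poincaré–Lelong formula gives their mean density in the plane as

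$$\frac{1}{2\pi}\Lambda_L''(\zeta),\qquad \Lambda_L(\zeta)=\langle\ln|f(i\zeta)|\rangle.\tag{S2}$$

The function $\Lambda_L$ is even and convex.

For fixed $T$, $f$ is a polynomial of fixed degree on the compact connected group $U(W)\times U(W)$. The mean of $\ln|f|$ therefore differs from $\ln\sup|f|$ by a bounded amount (the Remez inequality).

Real isotropic planes are Zariski dense among complex ones. The suprema of $|f|$ over real and over complex orthonormal isotropic frames are thus seminorms of $\wedge^kT$ with the same kernel, and so are comparable. The complex supremum is the product $\sigma_1\cdots\sigma_k$ of the largest singular values of $T$. Hence

$$\Lambda_L=\langle\ln\sigma_1\cdots\sigma_k\rangle+O(1),$$

uniformly in $L$ and $\zeta$.

By subadditivity, $\Lambda_L/L$ converges to the sum $\Lambda(\zeta)$ of the $k$ largest Lyapunov exponents, and $\Lambda_L\ge L\Lambda-O(1)$. This is a Thouless-type relation [10]. Section IV shows that $\Lambda\ge k|\zeta|$, while Itô's formula for $\mathrm{Tr}\,T^\dagger T$ gives $\Lambda_L\le kL(|\zeta|+W+1)+O(1)$. Thus $\Lambda_L'(\pm\infty)=\pm kL$, and the total density is $kL/\pi$.

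Derivatives of convex functions converge wherever the limit is differentiable, so

$$\mathcal P(\zeta)=1-\Lambda'(\zeta)/k.\tag{S3}$$

## II. Average over the contacts

Fix the disorder and $V$. Let $F(E)$ be an orthonormal basis of the span of $T(E,L)V$, and identify this span with $\mathbb R^k$. A real zero occurs when $\omega(u,F(E))=0$ for a unit vector $\pm u$ in the span of $U$. By Sard's theorem, all solutions are nondegenerate for almost every $U$, so real zeros are simple.

The Kac–Rice formula [11] gives their density, averaged over $U=(u,u_2,\dots,u_k)$, as

$$n=\frac{\Gamma(W)}{\Gamma(k/2)\Gamma(N+k/2)}\left\langle\left|\det\big(y,\omega(u_2,F),\dots,\omega(u_k,F)\big)\right|\right\rangle,\qquad y=\omega(u,dF/dE).$$

The prefactor is the volume of $\mathbb{RP}^{k-1}$ times the probability density of $\omega(u,F)$ at zero. The average is conditioned on $\omega(u,F)=0$. Thus $u=a+b$ is uniform on the unit sphere of the $(k+2N)$-dimensional $\omega$-complement of $F$, with $a$ in $F$ and $b$ orthogonal to $F$.

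Let $d_k=\langle|\det U^TJF|\rangle$ at fixed $N$, with $d_0=1$. Given $u$, the other columns form a Haar frame in the orthogonal complement of $u$ and $Ju$.

Suppose that $F_1\subset F$ has dimension $k-1$ and $\omega(u,F_1)=0$. Projecting out $u$ maps $F_1$ to an isotropic plane in that complement and multiplies its volume by $(1-|a_1|^2)^{1/2}$, where $a_1$ is the projection of $u$ on $F_1$. Therefore

$$\langle|\det[\omega(u_j,F_1)]_{j\ge2}|\rangle=d_{k-1}(1-|a_1|^2)^{1/2}.\tag{S4}$$

Choosing $F_1$ orthogonal to $y$ gives

$$n=\frac{\Gamma(W)\,d_{k-1}}{\Gamma(k/2)\Gamma(N+k/2)}\left\langle\sqrt{(a\cdot y)^2+|b|^2|y|^2}\right\rangle.\tag{S5}$$

To find $d_k$, drop the conditioning and choose $F_1$ orthogonal to $c=\omega(u,F)$. Then $d_k/d_{k-1}=\langle|c|(1-|a_1|^2)^{1/2}\rangle$. The variables $|a_1|^2$, $|c|^2$ and the remainder have a Dirichlet law with parameters $(k-1)/2$, $k/2$ and $N+1/2$. Evaluating the beta integrals and iterating gives

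$$d_k=\frac{N!\,\Gamma(\frac{k+1}2)\,\Gamma(N+\frac{k+3}2)}{\sqrt\pi\,(N+k)!\,\Gamma(N+\frac32)}.$$

Without disorder, $y=-La$, and the average in Eq. (S5) is

$$L\langle|a|\rangle=L\,\frac{\Gamma(\frac{k+1}2)\Gamma(N+\frac k2)}{\Gamma(\frac k2)\Gamma(N+\frac{k+1}2)}.$$

This gives

$$n_0=\frac{kL}{\pi}\prod_{j=1}^N\frac{2j}{2j+1}\,\frac{k+2j}{k+2j-1}.\tag{S6}$$

## III. Density of single zeros at arbitrary length

For a positive matrix $\Sigma$, averaging $|y\cdot v|$ over Gaussian vectors with covariance $\Sigma$ gives

$$\sqrt{y^T\Sigma y}\propto(\det\Sigma)^{-1/2}\int_{|v|=1}|y\cdot v|\,(v^T\Sigma^{-1}v)^{-(k+1)/2}dv.$$

Take $\Sigma=aa^T+|b|^2I$. Then $\det\Sigma=|b|^{2k-2}$, $v^T\Sigma^{-1}v=|u\wedge v|^2/|b|^2$, and $|b|=|u\wedge F|$. Equation (S5) becomes

$$n=C\iint|y\cdot v|\,\frac{|u\wedge F|^2}{|u|^{2N+2}\,|u\wedge v|^{k+1}}\,du\,dv,$$

where $C$ depends only on $k$ and $N$.

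The integrand has degree $-(k+2N)$ in $u$ and $-k$ in $v$, so these are integrals over projective spaces and allow linear changes of variable. Set $E=0$ and substitute $u\to Tu$ and $v\to Tv$. The Jacobian on the span of $V$ is $|TV|$. Because $T$ is symplectic, the Jacobian on its $\omega$-complement is also $|TV|$. Together they turn $|Tu\wedge F|^2$ into $|T(u\wedge V)|^2$.

Writing $u_x=T(0,x)u$ and $v_x=T(0,x)v$, Eq. (1) gives $\omega(Tu,\partial_zT\,v)=-\int_0^Lu_x\cdot v_x\,dx$. Hence

$$n=C\iint Y_L\left|\int_0^Lu_x\cdot v_x\,dx\right|du\,dv,\qquad 
Y_x=\frac{|T(0,x)(u\wedge V)|^2}{|u_x|^{2N+2}|u_x\wedge v_x|^{k+1}}.\tag{S7}$$

Complete $u,v$ to a basis of the isotropic $(k+1)$-plane spanned by $u$ and $V$. Let $e^{\alpha_1},\dots,e^{\alpha_{k+1}}$ be the Gram–Schmidt lengths of the evolving basis, and let $\beta=u_x\cdot v_x/|u_x|^2$. Equation (S1) with $\Omega=0$ gives

$$d\alpha_j=dB_j+(W+1-j)\,dx,\qquad d\beta=\sqrt2\,e^{\alpha_2-\alpha_1}dB_0,$$

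with independent standard Brownian motions.

The weight is $Y=\exp\sum\lambda_j\alpha_j$, with $\lambda=(-2N-k-1,\ 1-k,\ 2,\dots,2)$. Adding $\lambda$ to the drifts changes them as follows:

$$(W,W-1,\dots,N)\ \longrightarrow\ (-N-1,\ N,\ W,\dots,N+2).$$

The new vector is a signed permutation of the old one and has the same length. Hence $Y_x/Y_0$ is an exponential martingale of mean one. By Girsanov's theorem, its only effect on the average is to produce the new drifts. The first two of these do not depend on $W$.

Define

$$M_x=\frac{|u_x\wedge v_x|}{|u\wedge v|},\qquad s_x=\frac{u_x\cdot v_x}{|u_x\wedge v_x|}=\beta e^{\alpha_1-\alpha_2}.$$

With the new drifts, $M_x=e^{\sqrt2B_x-x}$ and $s$ obeys Eq. (5). They are independent, since $M$ is driven by $B_1+B_2$, while $s$ is driven by $B_1-B_2$ and $B_0$.

The initial values in Eq. (S7) carry the weight $Y_0|u\wedge v|$. Normalize $|v|=|b|=1$, and split $a$ into parts along and across $v$. The weight is

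$$(1+|a|^2)^{-N-1}(1+|a_\perp|^2)^{-k/2}da,\qquad s_0=a_\parallel/\sqrt{1+|a_\perp|^2}.$$

Its marginal is proportional to $(1+s_0^2)^{-N-1}ds_0$, the stationary law of Eq. (5). Thus

$$\langle n\rangle=C'\langle|\mathcal I_L|\rangle,\qquad \mathcal I_L=\int_0^LM_xs_x\,dx.$$

Applying Eq. (S7) without disorder gives $n_0=C'L\langle|s_0|\rangle$. With Eq. (S6), this proves Eq. (4).

We now prove Eq. (6). Since $\langle M_x\rangle=1$, we have $\Phi_N\le1$, and continuity in mean gives $\Phi_N(0^+)=1$. Stationarity and the independent increments of $B$ give

$$\langle|\mathcal I_{L+\epsilon}-\mathcal I_\epsilon|\rangle=\langle|\mathcal I_L|\rangle.$$

It follows that $\langle|\mathcal I_L|\rangle$ is subadditive, so $\Phi_N(L)\ge\Phi_N(\infty)$. It also follows that

$$\frac{d}{dL}\langle|\mathcal I_L|\rangle=\langle s_0\,\mathrm{sgn}\,\mathcal I_L\rangle.\tag{S8}$$

Here $\mathcal I_L\ne0$ almost surely, because it is affine in $s_0$ with positive slope. Since $M_x$ decays exponentially almost surely, $\mathcal I_L$ converges to a limit $\mathcal I_\infty$.

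The law of this limit is suggested by the identities of Dufresne and of Matsumoto and Yor [12], and can be verified directly. Let $G$ be a gamma variable of shape $N+1$. Then $\chi(w)=\langle e^{-w/2G}\rangle$ satisfies $2w\chi''=2N\chi'+\chi$.

For $\kappa>0$, put $w=\kappa M_x(1-is_x)$. By Itô's formula, the drift of $e^{i\kappa\mathcal I_x}\chi(w)$ is

$$-i\kappa M_xs_x\,e^{i\kappa\mathcal I_x}\,(2w\chi''-2N\chi'-\chi)=0.$$

This process is a bounded martingale, and $w\to0$ in probability. Therefore

$$\langle e^{i\kappa\mathcal I_\infty}\mid s_0\rangle=\chi(\kappa(1-is_0)).$$

Given $s_0$, the variable $\mathcal I_\infty$ is thus distributed as $(s_0+\mathcal C)/2G$, with $\mathcal C$ an independent standard Cauchy variable. Equation (S8) gives

$$\Phi_N(\infty)=\frac{\langle s_0\,\mathrm{sgn}(s_0+\mathcal C)\rangle}{\langle|s_0|\rangle}=\langle(1+\mathcal C^2)^{-N}\rangle=\prod_{j=1}^N\frac{2j-1}{2j}.$$

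## IV. Distribution of paired zeros

At $z=i\zeta$ with $\zeta>0$, consider a complex isotropic $k$-frame $F$ with positive flux matrix $H=F^\dagger iJF$. The noise conserves $H$, and the drift gives $dH/dx=2\zeta F^\dagger F$. Planes of positive flux therefore remain so.

Normalize $H=I$ and write $F=(\Xi_1+i\Xi_2)/\sqrt2$. The real frame $\Xi=(\Xi_1,\Xi_2)$ satisfies $\Xi^TJ\Xi=j$, where $j$ is the $2k\times2k$ version of $J$. Let $g=\Xi^T\Xi$ and $g_\pm=(g\mp jgj)/2$. The normalized drift $\dot F=i\zeta JF-\zeta FF^\dagger F$ gives

$$\dot g=2\zeta I-\zeta(gg_++g_+g).$$

For the unnormalized frame, $\ln\det H$ grows at the rate $\zeta\,\mathrm{Tr}g\ge2k\zeta$.

The noise generator $\mathcal L$, given by Eq. (S1), is symmetric with respect to the invariant measure $d\mu=\delta(\Xi^TJ\Xi-j)\,d\Xi$.

To find the divergence of the drift, note that the holomorphic tangent space at $F$ is an extension of $\mathrm{Sym}^2F^*$ by $\mathrm{Hom}(F,F^\omega/F)$. Here $F^\omega/F$ is symplectic of dimension $2N$. The determinant line of the tangent space is therefore $(\wedge^kF)^{-m}$, with $m=2N+k+1$. A complex symplectic map that multiplies $\det H$ by $r$ thus multiplies $d\mu$ by $r^{-m}$, and the divergence is $-m\zeta\,\mathrm{Tr}g$.

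We claim that a stationary density is

$$p(g)=\int dw\,\det(I+w)^N\,e^{-\mathrm{Tr}Ag},\qquad A=\frac\zeta2(I+w).\tag{S9}$$

The integral runs over positive symmetric symplectic $2k\times2k$ matrices with their invariant measure. For $N=0$, Eq. (S9) reduces to the Laguerre ensemble of Ref. [7].

Acting on $\mathsf e=e^{-\mathrm{Tr}Ag}$, the Fokker–Planck operator gives $\mathsf e$ times

$$2\,\mathrm{Tr}(AgAg+AjAj)-2(W+1)\mathrm{Tr}Ag+\mathrm{Tr}A\dot g+m\zeta\,\mathrm{Tr}g.$$

The terms without $g$ cancel because $jwj=-w^{-1}$. The remainder is

$$\frac{\zeta^2}2\mathrm{Tr}\left[gwgw+gjgj+w(gg_-+g_-g)\right]-\zeta(W+1)\mathrm{Tr}gw+\zeta N\,\mathrm{Tr}g.$$

Let $\mathcal L_w$ be the Laplacian in $w$, given by Eq. (S1) with $W=k$. Let $K$ be the derivative along the measure-preserving flow $w\to e^{-\epsilon g_-}we^{-\epsilon g_-}$. The remainder then equals

$$\mathsf e^{-1}(\mathcal L_w+\zeta K)\mathsf e+\zeta N\,\mathrm{Tr}\,g(I-w).\tag{S10}$$

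Integrate once by parts against $\det(I+w)^N$, and set $Q=(w-I)(w+I)^{-1}$. Since $j(I+w)^{-1}j=-w(I+w)^{-1}$, the term $\mathcal L_w$ contributes $\zeta N\,\mathrm{Tr}\,gwQ$. Since $Q$ anticommutes with $j$, the term $\zeta K$ contributes

$$2\zeta N\,\mathrm{Tr}\,g_-w(I+w)^{-1}=\zeta N\,\mathrm{Tr}\,gQ.$$

The sum of the two is $\zeta N\,\mathrm{Tr}\,g(w-I)$, which cancels the last term of Eq. (S10). There are no boundary terms because $g>0$.

The normalization $Z=\int p\,d\mu$ is finite, as computed below. A probability density that solves the stationary Fokker–Planck equation of a smooth nonexplosive diffusion is stationary [13], so the claim follows.

By Oseledets' theorem, a plane drawn from this density has volume growth rate $\Lambda$, since slower planes lie in a proper subvariety. The ratio $|F|^2/\det H$ is stationary, so the ergodic theorem gives

$$\Lambda=\frac{\zeta}{2}\langle\mathrm{Tr}g\rangle\ge k\zeta.$$

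The substitution $(\Xi,w)\to(\Xi w^{1/2},w^{-1})$ preserves the integral $Z$ and exchanges $\mathrm{Tr}g$ with $\mathrm{Tr}gw$. Therefore

$$\Lambda=-\frac\zeta2\,\frac{d\ln Z}{d\zeta}.\tag{S11}$$

To evaluate $Z$, let the eigenvalues of $w$ be $e^{\pm2x_i}$, and put $c_i=\cosh x_i$ and $a_i=2\zeta c_i$. With $\Delta$ the Vandermonde determinant,

$$dw\propto|\Delta(c^2)|\prod c_i\,dc_i,\qquad \det(I+w)\propto\prod c_i^2.$$

The substitution $\Xi\to\Xi w^{-1/4}$ turns $2A$ into a matrix with the doubly degenerate eigenvalues $a_i$. Rescaling $\Xi$ to a standard Gaussian matrix then gives

$$\int\mathsf e\,d\mu\propto q(a)\prod a_i^{-2N-1}.$$

Here $q(a)$ is the density of the Gaussian product $\Xi^TJ\Xi$ at an antisymmetric matrix with singular values $a_i$. At a test matrix with singular values $\kappa_i$, its characteristic function is $\prod(1+\kappa_i^2)^{-W}$.

We invert this as in Ref. [14]. Harish-Chandra's formula states that the $O(2k)$ average of the Fourier kernel is proportional to $\det[\cos a_i\kappa_l]/[\Delta(a^2)\Delta(\kappa^2)]$, and the radial measure is $\Delta(a^2)^2da$. The cosine transform of $h_n=\theta_ne^{-a}$ is proportional to $(1+\kappa^2)^{-n-1}$. By Andréief's identity, the function

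$$q(a)\propto\det[h_{N+l-1}(a_i)]/\Delta(a^2)$$

has a transform proportional to $\det[(1+\kappa_i^2)^{-N-l}]/\Delta(\kappa^2)\propto\prod(1+\kappa_i^2)^{-W}$, as required.

The Vandermonde determinants and all powers of $c_i$ now cancel, leaving

$$Z\propto\zeta^{-km}P(2\zeta),\qquad P(y)=\int_{y<a_1<\dots<a_k}\det[h_{N+l-1}(a_i)]\,da=e^{-ky}R(y).$$

Since $q\ge0$, the determinant has a fixed sign and $P(y)\ne0$ for $y\ge0$. Equation (S11) gives

$$\Lambda(\zeta)=\frac{km}2+k\zeta-\zeta\frac{R'(2\zeta)}{R(2\zeta)}.\tag{S12}$$

With Eq. (S3), this proves Eq. (9).

## V. Agreement of the two counts

We must show that $\varrho_k=\Lambda'(0^+)=-P'(0)/P(0)$ equals $k\phi(\infty)$. Let $\mathcal V_k$ be the span of $h_N,\dots,h_{N+k-1}$. On $(0,\infty)$, define

$$\varepsilon(\psi)=\int\psi,\qquad \delta(\psi)=\psi(0),\qquad(\psi,\chi)=\int a\psi\chi,\qquad[\psi,\chi]=\iint\mathrm{sgn}(a'-a)\psi(a)\chi(a').$$

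De Bruijn's formula [15] gives $P(0)$ as the Pfaffian of $[\cdot,\cdot]$ on $\mathcal V_k$, bordered by $\varepsilon$ when $k$ is odd. The quantity $-P'(0)$ is the same integral with $a_1=0$. Expanding its determinant in that row gives two cases:

- For odd $k$, $\varrho_k=\delta(\psi)/\varepsilon(\psi)$, where $\psi$ spans the null space of $[\cdot,\cdot]$ on $\mathcal V_k$.
- For even $k$, $\varrho_k=\delta(\psi)$, where $\psi\in\mathcal V_k$ satisfies $[\psi,\chi]=\varepsilon(\chi)$ for all $\chi\in\mathcal V_k$.

The operator $\mathcal D\psi=(a\psi)'$ is antisymmetric for $(\cdot,\cdot)$ and satisfies

$$\mathcal Dh_n=(2n+2)h_n-h_{n+1},\qquad[\mathcal D\psi,\chi]=2(\psi,\chi),\qquad\varepsilon\mathcal D=0,\qquad\delta\mathcal D=\delta.$$

Orthonormalize $h_N,h_{N+1},\dots$ to obtain $o_1,o_2,\dots$, and write $\varepsilon_j=\varepsilon(o_j)$ and $\delta_j=\delta(o_j)$. Then $\mathcal Do_j=b_jo_{j+1}-b_{j-1}o_{j-1}$, with $b_0=0$ and all other $b_j\neq0$. Applying $\varepsilon$ and $\delta$ gives

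$$b_j\varepsilon_{j+1}=b_{j-1}\varepsilon_{j-1},\qquad b_k\delta_k\delta_{k+1}=\sum_{j\le k}\delta_j^2.$$

Thus $\varepsilon_j$ vanishes exactly when $j$ is even.

For odd $k$, the space $\mathcal V_k$ is spanned by $\mathcal D\mathcal V_{k-1}$ and $o_k$. The null vector is therefore $o_k$, and $\varrho_k=\delta_k/\varepsilon_k$. For even $k$, the solution is

$$\psi=\tfrac12\mathcal D\sum_{j<k}\varepsilon_jo_j=\tfrac12b_{k-1}\varepsilon_{k-1}o_k=\tfrac12b_k\varepsilon_{k+1}o_k.$$

For either parity, it follows that

$$\varrho_k\varrho_{k+1}=\tfrac12b_k\delta_k\delta_{k+1}=\tfrac12\sum_{j\le k}\delta_j^2.$$

The last sum is the squared norm of $\delta$ on $\mathcal V_k$. In the basis $h_n/(2n+1)!!$, the Gram matrix is $1/[2(n+n'+2)]$ [16]. The components of $\delta$ are $1/(2n+1)$, which is the same expression at $n'=-3/2$. Cauchy's determinant for the bordered matrix gives

$$\sum_{j\le k}\delta_j^2=\frac12\left[\prod_{n=N}^{W-1}\left(\frac{2n+3}{2n+1}\right)^2-1\right].$$

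The product telescopes, so

$$\varrho_k\varrho_{k+1}=\frac{k(k+2N+1)}{(2N+1)^2},\qquad\varrho_1=\frac{\theta_N(0)}{\int h_N}=\frac{(2N-1)!!}{(2N)!!}.$$

By Eq. (7), $k\phi(\infty)$ obeys the same recursion with the same initial value. Hence $\mathcal P(0^+)=1-\phi(\infty)$.

## VI. Single-channel leads

For $N=1$, the space $\mathcal V_k$ consists of the functions $p(a)e^{-a}$ with $\deg p\le k$ whose derivative vanishes at zero. Consequently,

$$\det[h_l(a_i)]\propto\Delta(a)\,e^{-\sum a_i}\,\partial_b\Big[e^{-b}\prod_i(a_i-b)\Big]_{b=0}.$$

Shifting $a_i\to a_i+y$ gives $R(y)\propto(1+\partial_y)\langle\prod(a_i+y)\rangle$, averaged with the weight $|\Delta(a)|e^{-\sum a_i}$.

The $2a_i$ are the eigenvalues of a real $k\times k$ Wishart matrix with $k+1$ degrees of freedom. Its principal minors of order $r$ have mean $(k+1)!/(k+1-r)!$, so the average is proportional to $L_k^{(1)}(-2y)$. This gives the Laguerre form of $R$ stated in the main text.

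At $y=2\tau/k$, the Laguerre series give, locally uniformly in complex $\tau$,

$$k^{-2}L_{k-1}^{(2)}(-2y)\to\frac{I_2(4\sqrt\tau)}{4\tau},\qquad k^{-2}L_k^{(1)}(-2y)\to0.$$

Derivatives therefore converge as well, and substitution in Eq. (9) yields Eq. (10).
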